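\documentclass[12pt]{amsart}
\usepackage{amssymb,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Friedlander--Nadirashvili invariants in all dimensions]{A universal bound for the Friedlander--Nadirashvili invariants in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Friedlander--Nadirashvili invariant $I_k(M)$ of a closed $n$-manifold is obtained by maximizing the $k$-th normalized Laplace eigenvalue within a conformal class and then minimizing over the classes. Karpukhin and Medvedev conjectured that it depends only on the cobordism class of $M$. We prove that, up to a factor $1+O(1/n)$, it does not depend on $M$ at all: $I_k(\Sp^n)\leqslant I_k(M)\leqslant C^{2/n}I_k(\Sp^n)$ for all $M$, $n$ and $k$, with an absolute constant $C$. One can take $C=2$ if $M$ is non-orientable, is an oriented boundary, or has dimension $3$ or $4$. In particular, $I_1(M)=2\pi e+O(1/n)$ uniformly over all closed manifolds. We also prove a surgery inequality for all conformal eigenvalues, which shows that a truncation of $I_1$ is an oriented cobordism invariant.
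\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminaries}
Let $0=\lambda_0(g)<\lambda_1(g)\leqslant\lambda_2(g)\leqslant\ldots$ be the Laplace eigenvalues of a closed connected Riemannian $n$-manifold $(M,g)$. The \emph{conformal eigenvalues} and the \emph{Friedlander--Nadirashvili invariants} are
$$
\Lambda_k(M,[g])=\sup_{h\in[g]}\lambda_k(h)\Vol(M,h)^{2/n},\qquad I_k(M)=\inf_{[g]}\Lambda_k(M,[g]).
$$
They are finite by a theorem of Korevaar~\cite{Ko}. The invariant $I_1$ was defined in~\cite{FN} and the higher ones in~\cite{KM}. The sphere gives a lower bound for all of them.

\begin{theorem}[\cite{FN} for $k=1$, \cite{CE} for all $k$]\label{lower}
For every conformal class, $\Lambda_k(M,[g])\geqslant\Lambda_k(\Sp^n,[g_{can}])$. Hence $I_k(M)\geqslant I_k(\Sp^n)=\Lambda_k(\Sp^n,[g_{can}])$.
\end{theorem}

Moreover $I_1(\Sp^n)=n\Vol(\Sp^n)^{2/n}$, see~\cite{EI}.

Upper bounds have mostly been studied for surfaces. Following work of Girouard~\cite{Gi} and Petrides~\cite{Pe} on $I_1$, Karpukhin and Medvedev~\cite{KM} proved that $I_k=8\pi k$ when the Euler characteristic is even and that $8\pi k<I_k\leqslant 8\pi k+4\pi$ when it is odd. This led them to conjecture that in every dimension $I_k$ is a cobordism invariant, so that $I_k(M)=I_k(\Sp^n)$ whenever $M$ bounds.

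For $n\geqslant3$ the closest earlier result is due to Jammes~\cite{Ja}. By following the conformal volume through surgeries, he showed that $I_1(M)$ is bounded by a constant depending only on $n$.

\subsection{Main results}
We determine all the invariants $I_k$ of all closed manifolds, in terms of those of the sphere, up to a factor that tends to $1$ with the dimension.

\begin{theorem}\label{main}
Let $M$ be a closed connected smooth manifold of dimension $n\geqslant3$ and let $k\geqslant1$.
\begin{itemize}
\item[(i)] If $M$ is non-orientable, or bounds a compact orientable manifold, or $n\leqslant4$, then
$$
I_k(\Sp^n)\leqslant I_k(M)\leqslant 2^{2/n}I_k(\Sp^n)\leqslant I_{2k}(\Sp^n).
$$
\item[(ii)] There is a constant $C$, independent of $M$, $n$ and $k$, such that in all cases
$$
I_k(\Sp^n)\leqslant I_k(M)\leqslant C^{2/n}I_k(\Sp^n).
$$
\end{itemize}
\end{theorem}

Thus the conjecture of~\cite{KM} holds up to a factor $1+O(1/n)$, uniformly in $M$ and $k$. For the first invariant the bounds are explicit.

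\begin{corollary}\label{first}
Uniformly over all closed connected $n$-manifolds,
$$
I_1(M)=2\pi e+O(1/n).
$$
In particular, one constant bounds $I_1$ in all dimensions. For every $n\geqslant3$ the round conformal class does not realize $I_1(\RP^n)$.
\end{corollary}

One of the two geometric ingredients of Theorem~\ref{main} is a surgery inequality. It is convenient to write
$$
L_k(M,g)=\Lambda_k(M,[g])^{n/2},\qquad s_k=L_k(\Sp^n,g_{can}),\qquad L_0=s_0=0.
$$
A surgery of \emph{codimension} $q$ replaces an embedded $\Sp^{p}\times D^q$, $p+q=n$, by $D^{p+1}\times\Sp^{q-1}$.

\begin{theorem}\label{surgery}
Let $n\geqslant3$ and let $(M,g)$ be closed, with components $M_1,\ldots,M_r$. Suppose that a connected manifold $M'$ is obtained from $M$ by one surgery of codimension at least $2$. Then for every $K$ and $\eps>0$ there is a metric $g'$ on $M'$ such that for all $k\leqslant K$
$$
L_k(M',g')\leqslant\max_{k_0+\ldots+k_r=k}\Big(2s_{k_0}+\sum_{i=1}^rL_{k_i}(M_i,g)\Big)+\eps .
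$$
\end{theorem}

\begin{corollary}\label{cobordism}
For closed connected oriented manifolds of dimension $n\geqslant3$, the number $\max\{I_1(M),\,2^{2/n}I_1(\Sp^n)\}$ depends only on the oriented cobordism class of $M$.
\end{corollary}

The idea of the proof is to choose conformal classes in which every small ball can be folded into $\R^n$ with a bounded number of sheets. Theorem~\ref{limit} shows that such local foldings control all conformal eigenvalues. A surgery can be performed with two sheets. The second geometric ingredient is that every cobordism class contains a bundle with fibre $\RP^2$ or, in the oriented case, $\CP^2$. When the fibre shrinks, the number of sheets depends on the fibre alone. This is why $C$ does not depend on $n$.

\subsection{Discussion}
Theorem~\ref{main} neither proves nor disproves the exact conjecture of~\cite{KM}. We do not know the optimal constants, nor whether $C=2$ always works; if it does, the invariant of Corollary~\ref{cobordism} is constant. Oriented cobordism enters because surgeries of codimension at least $2$ cannot make a manifold orientable.

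Several ideas come from earlier work. Pulling test functions back by a map with few sheets goes back to Yang and Yau~\cite{YY}. Theorem~\ref{limit} is a higher-dimensional counterpart of the upper bound in the degeneration formula of~\cite{KM}, and its proof is a concentration-compactness argument in the sense of Lions~\cite{Li}. The scheme ``surgery plus generators'' is that of Gromov and Lawson~\cite{GL}. It was applied to $I_1$ in~\cite{Ja}, and a surgery formula with a threshold for the Yamabe invariant is due to Ammann, Dahl and Humbert~\cite{ADH}. Using bundles with one fixed fibre as generators is an idea of Stolz~\cite{St}.

\subsection*{Notation}
From now on $n\geqslant3$. The Riemannian measure is $v_g$, or $v_X$ on a manifold $X$, and $tX$ is $X$ with distances multiplied by $t$. In the proofs the letter $C$ also stands for inessential constants.

Metrics are allowed to be merely continuous, with eigenvalues defined by min-max over Lipschitz functions. If $A^{-2}g\leqslant g'\leqslant A^2g$, the normalized eigenvalues of $\rho^2g$ and $\rho^2g'$ differ by a factor of at most $A^{2n+4}$. Hence $\Lambda_k$ is continuous in the $C^0$-topology, and this convention does not change $I_k$.

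\subsection*{Plan of the paper}
In Section~\ref{geometry} we state the degeneration theorem, Theorem~\ref{limit}, apply it to surgeries and bundles, and collect the topology that we need. Section~\ref{proofs} derives Theorem~\ref{main} and the corollaries. Section~\ref{analysis} contains two lemmas on conformal eigenvalues, and Theorem~\ref{limit} is proved in Section~\ref{last}.

\section{Degenerating conformal classes}\label{geometry}

\subsection{Foldings}

\begin{definition}
Let $M$ and $X$ be Riemannian manifolds of the same dimension $d$. A Borel set $B\subset M$ \emph{folds into $X$ with $m$ sheets and error $\eps$ at scale $r$} if there are a Borel set $G\subset B$ and a $(1+\eps)$-Lipschitz map $\pi\colon G\to X$ such that
$$
\Vol(B\setminus G)\leqslant\eps r^d,\qquad \pi_*(v_M|_G)\leqslant(m+\eps)\,v_X.
$$
Here $G$ carries the distance of $M$. For a ball, the scale is its radius.
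\end{definition}

In the next theorem, distances on $M_j$ and $X$ are truncated: $\operatorname{dist}$ is replaced by $\min\{\operatorname{dist},1\}$.

\begin{theorem}\label{limit}
Let $(M_j,g_j)$ be closed connected $n$-manifolds. Let $X$ be a closed, possibly empty, Riemannian $n$-manifold with components $X_1,\ldots,X_r$ and smooth metric, and let $m,m_0>0$. Assume that:
\begin{itemize}
\item[(a)] for some $N$, every ball in every $M_j$ is covered by $N$ balls of half the radius;
\item[(b)] $M_j$ folds into $X$ with $m_0$ sheets and error $o(1)$ at scale $1$;
\item[(c)] whenever $x_j\in M_j$ and $r_j\to0$, the balls $B(x_j,r_j)$ fold into $\R^n$ with $m$ sheets and error $o(1)$.
\end{itemize}
Then for every $k$
$$
\limsup_{j\to\infty}L_k(M_j,g_j)\leqslant\max_{k_0+\ldots+k_r=k}\Big(m\,s_{k_0}+m_0\sum_{i=1}^rL_{k_i}(X_i)\Big).
$$
\end{theorem}

For empty $X$, condition (b) says that $\Vol(M_j,g_j)\to0$. The proof is given in Section~\ref{last}. We shall also use the inequality $s_k+s_l\leqslant s_{k+l}$ of Lemma~\ref{super}.

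\begin{definition}
A closed connected manifold $M$ has \emph{property $P(m)$} if for every $K$ and $\eps>0$ it has a metric $g$ with $L_k(M,g)\leqslant(m+\eps)s_k$ for all $k\leqslant K$. A disconnected manifold has $P(m)$ if all its components do.
\end{definition}

The sphere has $P(1)$, and $P(m)$ implies $I_k(M)\leqslant m^{2/n}I_k(\Sp^n)$ for all $k$.

\subsection{Surgery}
We first build a neck as the double of a Euclidean domain. Let $q\geqslant2$, and write points of $\R^q$ as $(y,z)$ with $z\in\R$. Take the union of the half-space $H=\{z\geqslant0\}$ and the solid half-cylinder $\{|y|\leqslant1,\ z\leqslant0\}$. Fill in the corner slightly to obtain a smooth closed domain of revolution $\Omega\supset H$.

Let $\Sp_+=\Sp^{q-1}\cap H$. Choose an $O(q-1)$-equivariant diffeomorphism $\Psi\colon\R\times\Sp_+\to\Omega$ with the following properties:
\begin{itemize}
\item $\Psi(s,\omega)=s\omega$ for $s\geqslant3$;
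\item $\Psi(s,\omega)=(\psi(\omega),s)$ for $s\leqslant-3$, where $\psi$ maps $\Sp_+$ onto the unit disc;
\item $\Psi$ sends the normal direction of $\R\times\partial\Sp_+$ to that of $\partial\Omega$.
\end{itemize}
By symmetry this is just a choice of coordinates in a planar strip. Pull back the Euclidean metric by $\Psi$ and extend it by reflection in the equator. By the third property we get a continuous metric on $Y=\R\times\Sp^{q-1}$.

The part $\{s\geqslant3\}$ of $Y$ is the exterior of a Euclidean ball. The part $\{s\leqslant-3\}$ is a product with cross-section $\Sigma$, the double of a flat disc. Thus $Y$ and $\Sigma$ are doubling metric spaces, and they fold into $\R^q$ and $\R^{q-1}$ with two sheets and no error.

There is also a $1$-Lipschitz map $\kappa\colon Y\to\R^q$ equal to $s\omega$ for $s\geqslant3$. On the upper half of $Y$ it is $\Psi$ followed by the nearest point projection to $H$, and on the lower half it is the mirror image of this map. The two agree on the equator because $\partial\Omega$ projects into $\partial H$.

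\begin{proof}[Proof of Theorem~\ref{surgery}]
Let $h$ be the metric induced on the surgery sphere $\Sp^p$. After an isotopy, the framing of this sphere is normal and orthonormal. Then $g$ and $h+|dx|^2$ agree along it, so an arbitrarily $C^0$-small change makes $g$ smooth and equal to this product on a thin tube. After scaling, the tube is $\Sp^p\times D^q(1)$. Fix a metric on $D^{p+1}$ that is a product near its boundary $(\Sp^p,h)$.

For small $t$ put $G_t=M\setminus(\Sp^p\times D^q(3t))$ and glue
$$
M'_t=G_t\ \cup\ \big(\Sp^p\times t\{-1/t\leqslant s\leqslant3\}\big)\ \cup\ \big(D^{p+1}\times t\Sigma\big),
$$
where the middle piece lies in $\Sp^p\times tY$. This is $M'$ with a continuous metric. We check the hypotheses of Theorem~\ref{limit} as $t\to0$, with $X=M$, $m_0=1$ and $m=2$.

Let $\widehat D$ be $D^{p+1}$ with an infinite collar attached. Every ball of radius at most $1/20$ in $M'_t$ is isometric to a ball in one of
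$$
M,\qquad \Sp^p\times tY,\qquad \widehat D\times t\Sigma.
$$
These spaces are doubling uniformly in $t$, and $M'_t$ is covered by a bounded number of balls of radius $1/40$. This gives (a). A ball of radius $o(1)$ is $(1+o(1))$-bi-Lipschitz to a subset of $\R^n$, $\R^p\times tY$ or $\R^{p+1}\times t\Sigma$. Each of these folds into $\R^n$ with two sheets, which gives (c).

Since $q\geqslant2$, the volume of $M'_t\setminus G_t$ tends to $0$. A path of length less than $1$ with both ends in $G_t$ does not reach $D^{p+1}\times t\Sigma$. Applying $\kappa$ to its portion in the middle piece produces a path in $M$ that is no longer. Hence the inclusion $G_t\to M$ is $1$-Lipschitz for the truncated distances, and (b) holds.
\end{proof}

Together with Lemma~\ref{super}, the theorem yields the following.

\begin{corollary}\label{preserve}
For $m\geqslant2$, property $P(m)$ is preserved by surgeries of codimension at least $2$.
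\end{corollary}

\subsection{Bundles with shrinking fibres}

\begin{proposition}\label{bundle}
Let a compact Lie group $\Gamma$ act smoothly on a closed connected manifold $F$ of dimension $d\geqslant1$. Let $\gamma_j$ be uniformly equivalent $\Gamma$-invariant metrics on $F$. Suppose that every ball in $(F,\gamma_j)$ folds into $\R^d$ with $m$ sheets and error $\eps_j\to0$. Then every closed $n$-manifold that is an $F$-bundle with structure group $\Gamma$ has $P(m)$.
\end{proposition}

\begin{proof}
We may assume that the base $B$ is connected. Fix a metric on $B$ and a connection. Let $g_j$ be the connection metric whose fibres are $t_j(F,\gamma_j)$, where $t_j\to0$. Over each of finitely many trivializing charts, $g_j$ is $(1+O(t_j))$-bi-Lipschitz to the product metric. This gives (a). The volume tends to $0$, so (b) holds with $X=\varnothing$.

A ball of radius $r_j\to0$ is $(1+o(1))$-bi-Lipschitz to a subset of the product of two balls of radius $2r_j$, one in $\R^{n-d}$ and one in $t_j(F,\gamma_j)$. Folding the second factor gives (c). Theorem~\ref{limit} now gives $\limsup L_k\leqslant ms_k$ for all $k$.
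\end{proof}

\subsection{Projective planes}
The real projective plane is a double cover of a disc, folded along the boundary and branched at the centre. The pulled-back metric has a cone point of angle $4\pi$. We remove it by changing the angle slowly. Put
$$
\alpha_j(\varrho)=\min\Big\{2,\ \max\Big\{1,\ 3+\frac{\log\varrho}{j}\Big\}\Big\},\qquad
\gamma_j=d\varrho^2+\alpha_j(\varrho)^2\varrho^2d\vartheta^2
$$
on the disc $\varrho\leqslant1$, $|\vartheta|\leqslant\pi$. This metric is Euclidean near the centre and is a cone of angle $4\pi$ for $\varrho\geqslant e^{-j}$. Consider the maps
\begin{equation}\label{maps}
\pi_j'=\varrho\,e^{i\alpha_j(\varrho)|\vartheta|},\qquad \pi_j''=(\varrho-e^{-j})_+\,e^{2i\vartheta}.
\end{equation}
The first is $(1+\pi/j)$-Lipschitz. It is injective and area-preserving on each of the open halves $0<\pm\vartheta<\pi$, because $\alpha_j\leqslant2$. So it folds the disc into $\R^2$ with two sheets and error $o(1)$. The second is $1$-Lipschitz. On $\{\varrho\geqslant e^{-j/2}\}$ it is two-to-one, with Jacobian at least $1-e^{-j/2}$.

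\begin{proposition}\label{planes}
\begin{itemize}
\item[(i)] Every $\RP^2$-bundle with structure group $O(2)\subset O(3)$ over a closed base has $P(2)$.
\item[(ii)] There is an absolute constant $C_0\geqslant2$ such that every $\CP^2$-bundle over a closed base, whose structure group preserves the Fubini--Study metric, has $P(C_0)$.
\item[(iii)] $\CP^2$ has $P(2)$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Identify opposite boundary points of the disc. The $\gamma_j$ become uniformly equivalent continuous $O(2)$-invariant metrics on $\RP^2$. Distances between points of $\{\varrho\leqslant1/2\}$ do not change, since a path reaching $\varrho=1$ is no shorter than the path through the centre. So a ball contained in $\{\varrho\leqslant1/2\}$ is folded by $\pi'_j$.

For any other ball we use $\pi''_j$, which descends to $\RP^2$, and discard $\{\varrho<e^{-j/2}\}$. This set has area $O(e^{-j})$, and for large $j$ it meets the ball only if the radius is at least $1/8$. Thus Proposition~\ref{bundle} applies with $m=2$.

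(ii) A smooth triangulation makes the Fubini--Study $\CP^2$ bi-Lipschitz to a finite simplicial complex. Send the vertices to points in general position in $\R^4$, extend linearly, and scale the resulting map to be $1$-Lipschitz. It is bi-Lipschitz on every simplex, so the image of the volume measure has density bounded by some $C_0\geqslant 2$. Apply Proposition~\ref{bundle}.

(iii) The quotient of $\CP^2$ by complex conjugation is diffeomorphic to $\Sp^4$, see~\cite{Ku,Ma}. So there is a double cover $\tau\colon\CP^2\to\Sp^4$ branched along a surface $B$. An arbitrarily $C^0$-small change of the round metric gives a smooth metric $g$ that, on a tube $\{\varrho\leqslant\varrho_0\}$ around $B$, is a connection metric with flat discs as fibres. On the preimage of the tube, $\tau^*g$ is a connection metric whose fibres are cones of angle $4\pi$. Replace these fibres by $\gamma_j$.

We obtain uniformly equivalent continuous metrics on $\CP^2$, so (a) holds. A ball of radius $o(1)$ is $(1+o(1))$-bi-Lipschitz to a subset of $\R^4$ or of the product of $\R^2$ with the disc, so $\pi'_j$ gives (c). Now compose $\tau$ with the radial map $\varrho\mapsto\varrho_0(\varrho-e^{-j})_+/(\varrho_0-e^{-j})$ of the tube. As for $\pi''_j$, this gives (b) with $X=(\Sp^4,g)$ and $m_0=2$. Theorem~\ref{limit} and Lemma~\ref{super} finish the proof, since $g$ can be taken arbitrarily close to $g_{can}$.
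\end{proof}

\subsection{Topology}
The first lemma is classical in nature; compare Stong~\cite{Sg}. We include a proof to keep track of the structure group.

\begin{lemma}\label{unoriented}
Every unoriented cobordism class of positive dimension contains a disjoint union of $\RP^2$-bundles with structure group $O(1)\times O(1)\subset O(2)$.
\end{lemma}

\begin{proof}
By Thom's theorem~\cite{Th}, the unoriented cobordism ring is polynomial over $\mathbb F_2$, with one generator in each degree $d$ such that $d+1$ is not a power of $2$. A $d$-manifold can serve as the generator if the $d$-th power sum of its Stiefel--Whitney roots is non-zero on the fundamental class. The product of a bundle of the required kind with any closed manifold is again such a bundle. So it suffices to find generators.

Consider $\mathbb P(\ell_1\oplus\ell_2\oplus\R)$ over $\RP^a\times\RP^b$, where $a+b=d-2$ and $\ell_1,\ell_2$ are the tautological line bundles. Let $x_i=w_1(\ell_i)$, and let $y$ be $w_1$ of the fibrewise tautological line bundle. The base contributes nothing in degree $d$, so the power sum is
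$$
f(y)=(y+x_1)^d+(y+x_2)^d+y^d .
$$
Integration over the fibre gives the coefficient of $y^2$ in the remainder of $f$ modulo $y(y+x_1)(y+x_2)$. By Lagrange interpolation this is the polynomial
$$
\frac{f(x_1)}{x_1(x_1+x_2)}+\frac{f(x_2)}{x_2(x_1+x_2)}+\frac{f(0)}{x_1x_2}
=\frac{(x_1+x_2)^{d+1}+x_1^{d+1}+x_2^{d+1}}{x_1x_2(x_1+x_2)} .
$$
It is non-zero in $\mathbb F_2[x_1,x_2]$ when $d+1$ is not a power of $2$. Choose $a,b$ so that $x_1^ax_2^b$ occurs in it.
\end{proof}

The oriented analogue is a theorem of F\"uhring. We use it only for part (ii) of Theorem~\ref{main}.

\begin{theorem}[\cite{Fu}]\label{oriented}
The oriented cobordism ring is generated by total spaces of $\CP^2$-bundles over closed manifolds whose structure group acts by isometries of the Fubini--Study metric. Hence every class of positive dimension contains a disjoint union of such bundles.
\end{theorem}

The last lemma is the usual trading of $1$-handles.

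\begin{lemma}\label{handles}
Let $M$ be closed and connected, and let $M_0$ be closed and non-empty. Suppose that either $M$ and $M_0$ are oriented and oriented cobordant, or $M$ is non-orientable and cobordant to $M_0$. Then $M$ is obtained from $M_0$ by surgeries of codimension at least $2$.
\end{lemma}

\begin{proof}
Take a connected cobordism, oriented in the first case. It is built on $M$ by attaching handles of indices $1,\ldots,n$ in increasing order~\cite{Mi}. Let $M_1$ be the level reached after the $1$-handles. Read backwards, a handle of index $i$ is a surgery of codimension $i$. So $M_1$ is obtained from $M_0$ by surgeries of codimension at least $2$.

The manifold $M_1$ is a connected sum of $M$ with copies of $\Sp^1\times\Sp^{n-1}$. In the first case this holds because $M_1$ is orientable. In the second, a twisted handle is untwisted by sliding one foot around an orientation-reversing loop of $M$. Surgeries on the circles $\Sp^1\times\{pt\}$ turn $M_1$ into $M$, and they have codimension $n-1\geqslant2$.
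\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proofs}

The lower bounds are Theorem~\ref{lower}, and $2^{2/n}I_k(\Sp^n)\leqslant I_{2k}(\Sp^n)$ follows from Lemma~\ref{super}. For the upper bounds we show that $M$ has $P(2)$ or $P(C_0)$. By Corollary~\ref{preserve}, it is enough to find a manifold $M_0$ as in Lemma~\ref{handles} with that property. We can always make $M_0$ non-empty by adding a sphere.

\subsection{Part (i)}
If $M$ is non-orientable, take $M_0$ from Lemma~\ref{unoriented}. It has $P(2)$ by Proposition~\ref{planes}(i). If $M$ is an oriented boundary, take $M_0=\Sp^n$; this includes all orientable $3$-manifolds. An oriented $4$-manifold is oriented cobordant to a union of copies of $\pm\CP^2$, see~\cite{Th}. Such a union has $P(2)$ by Proposition~\ref{planes}(iii).

\subsection{Part (ii)}
By part (i) we may assume that $M$ is oriented. Take $M_0$ from Theorem~\ref{oriented}. It has $P(C_0)$ by Proposition~\ref{planes}(ii), so the theorem holds with $C=C_0$.\qed

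\subsection{Proof of Corollary~\ref{first}}
Stirling's formula gives $\Vol(\Sp^n)=(\sqrt2+o(1))(2\pi e/n)^{n/2}$. Hence $I_1(\Sp^n)=2\pi e+O(1/n)$, and Theorem~\ref{main}(ii) gives the asymptotic formula. Surfaces satisfy $I_1\leqslant12\pi$ by~\cite{KM}.

The space $\RP^n$ is non-orientable for even $n$. For odd $n$ it bounds an oriented disc bundle over $\CP^{(n-1)/2}$. Thus $I_1(\RP^n)^{n/2}\leqslant2s_1$. On the other hand, the round metric has $\lambda_1=2(n+1)$, so for $n\geqslant3$
$$
L_1(\RP^n,g_{can})\geqslant\tfrac12\big(2+\tfrac2n\big)^{n/2}s_1>2s_1 .
$$
\qed

\subsection{Proof of Corollary~\ref{cobordism}}
A surgery of codimension at least $2$ keeps a manifold connected. By Theorem~\ref{surgery} with $k=1$, it does not increase the number in question. By Lemma~\ref{handles}, each of two connected oriented cobordant manifolds is obtained from the other by such surgeries.\qed

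\section{Conformal eigenvalues}\label{analysis}

\subsection{Superadditivity on the sphere}
The following is a form of the gluing inequality of Colbois and El Soufi~\cite{CE}.

\begin{lemma}\label{super}
For all $k,l\geqslant0$ one has $s_k+s_l\leqslant s_{k+l}$.
\end{lemma}

\begin{proof}
Let $\Lambda_k^N$ denote the conformal Neumann eigenvalues of a domain. We use two facts from~\cite[Section~4]{KM}. First, $\Lambda_k^N(M\setminus B)\to\Lambda_k(M)$ when a ball $B$ shrinks to a point. All round caps are conformally equivalent, so a hemisphere has $(\Lambda_k^N)^{n/2}=s_k$. Second, if $M$ is divided into smooth domains $\Omega_1,\Omega_2$, then $\Lambda_{k+l}(M)^{n/2}\geqslant\Lambda^N_k(\Omega_1)^{n/2}+\Lambda_l^N(\Omega_2)^{n/2}$. Apply this to the two hemispheres.
\end{proof}

\subsection{Test functions for a limit measure}
Limits of volume measures may be singular, whereas $L_l$ is defined through metrics. The next lemma passes from one to the other.

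\begin{lemma}\label{heat}
Let $Z$ be a closed connected $n$-manifold with a smooth metric, and let $\nu$ be a measure on $Z$ without atoms, of mass $\theta>0$. Let $l\geqslant0$ and $\Lambda>(L_l(Z)/\theta)^{2/n}$. Then there is an $(l+1)$-dimensional space $V\subset C^\infty(Z)$ on which $\int F^2d\nu$ is positive definite and which has the following property.

Let $\Phi_j\colon(\Omega_j,v_j)\to Z$ be measurable maps from measure spaces, and let $c_j,\rho_j\geqslant0$ be measurable functions on $\Omega_j$. Suppose that $\Phi_{j*}(c_j^nv_j)\leqslant(m+o(1))v_Z$, where $m>0$, and that $\Phi_{j*}(\rho_j^nv_j)$ converges weakly to a measure not exceeding $\nu$. Then for all large $j$ and all $F\in V$
$$
\int_{\Omega_j}\big(|\nabla F|^2\circ\Phi_j\big)\,c_j^2\rho_j^{n-2}\,dv_j\leqslant m^{2/n}\Lambda\int_ZF^2d\nu .
$$
\end{lemma}

\begin{proof}
Let $P_t$ be the heat semigroup of $Z$, with kernel $p_t$. For $t\leqslant1$ the Bakry--\'Emery inequalities~\cite[Section~4.7]{BGL} state that
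\begin{equation}\label{BE}
|\nabla P_tf|^2\leqslant(1+Ct)P_t|\nabla f|^2,\qquad P_t(f^2)-(P_tf)^2\leqslant Ct\,P_t|\nabla f|^2 .
\end{equation}
The function $w=P_t\nu$ is smooth and positive, with integral $\theta$. The Gaussian bound on $p_t$ gives, for every $\delta>0$,
$$
t^{n/2}w(z)\leqslant C\nu(B(z,\delta))+C\theta e^{-\delta^2/(5t)}.
$$
Since $\nu$ has no atoms, it follows that $t\|w\|_\infty^{2/n}\to0$ as $t\to0$.

Put $\Lambda'=(L_l(Z)/\theta)^{2/n}$. The metric $w^{2/n}g_Z$ has volume $\theta$. So on the span $U$ of its first $l+1$ eigenfunctions
$$
\int|\nabla f|^2w^{1-2/n}dv_Z\leqslant\Lambda'\int f^2w\,dv_Z .
$$
Let $V=P_tU$. For $F=P_tf$ with $f\in U$, integrating the second inequality of~\eqref{BE} against $\nu$ gives
\begin{equation}\label{mass}
\int F^2d\nu\geqslant\int f^2w\,dv_Z-Ct\int|\nabla f|^2w\,dv_Z
\geqslant\big(1-C\Lambda't\|w\|_\infty^{2/n}\big)\int f^2w\,dv_Z .
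\end{equation}
For small $t$ this proves the positive definiteness and $\dim V=l+1$.

For fixed $t$, H\"older's inequality and the hypotheses give, uniformly in $z\in Z$,
\begin{align*}
\int p_t(z,\Phi_j)c_j^2\rho_j^{n-2}dv_j
&\leqslant\Big(\int p_t(z,\Phi_j)c_j^ndv_j\Big)^{2/n}\Big(\int p_t(z,\Phi_j)\rho_j^ndv_j\Big)^{1-2/n}\\
&\leqslant(m^{2/n}+o(1))\,w(z)^{1-2/n}.
\end{align*}
By the first inequality of~\eqref{BE}, the left-hand side in the lemma is therefore at most
$$
(1+Ct)(m^{2/n}+o(1))\,\Lambda'\int f^2w\,dv_Z .
$$
Since $\Lambda'<\Lambda$, comparison with~\eqref{mass} proves the lemma if $t$ was chosen small enough.
\end{proof}

\section{Proof of Theorem~\ref{limit}}\label{last}

Fix $k\geqslant1$ and $0<\lambda<\limsup\Lambda_k(M_j,[g_j])$. We pass to subsequences without further mention. Choose metrics $h_j=\rho_j^2g_j$ of volume $1$ with $\lambda_k(h_j)\geqslant\lambda$. Write $v_j=v_{g_j}$ and $\mu_j=\rho_j^nv_j$. Gradients, balls and $L^n$-norms refer to $g_j$. By H\"older's inequality, the Dirichlet form of $h_j$ satisfies
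\begin{equation}\label{holder}
\E_j(f)=\int|\nabla f|^2\rho_j^{n-2}dv_j\leqslant\|\nabla f\|_{L^n}^2 .
\end{equation}

For all large $j$, every ball of radius $r$ has volume at most $Cr^n$. Indeed, the total volume is bounded by (b), so a sequence of balls violating this would have radii tending to $0$, contrary to (c).

\subsection{Splitting into pieces}
Consider collections of sequences of Lipschitz functions $\eta_j^1,\ldots,\eta_j^d\colon M_j\to[0,1]$, defined along a subsequence, such that
$$
\eta_j^a\eta_j^b=0\ \ (a\ne b),\qquad \E_j(\eta_j^a)\to0,\qquad \mu_j\{\eta_j^a=1\}\to\theta_a>0,\qquad \sum_a\theta_a=1 .
$$
The constant $1$ is such a collection. Also $d\leqslant k$, since otherwise $\lambda_k(h_j)\to0$. Fix a collection with $d$ maximal and call its members \emph{pieces}. For a piece $\eta_j$ with mass $\theta$, let $\nu_j$ be the restriction of $\mu_j$ to $\{\eta_j=1\}$. Note that $\mu_j\{0<\eta_j<1\}\to0$.

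\begin{lemma}\label{irreducible}
For every $c>0$ there is $b>0$ with the following property. For all large $j$, every Lipschitz function $f\colon M_j\to[0,1]$ with $\nu_j\{f=0\}\geqslant c$ and $\nu_j\{f=1\}\geqslant c$ satisfies $\E_j(f)\geqslant b$.
\end{lemma}

\begin{proof}
Otherwise there are such functions $f_j$ with $\E_j(f_j)\to0$. Then $u_j=f_j\eta_j$ also has $\E_j(u_j)\to0$. Divide $[0,1]$ into equal intervals of length $2\delta_j$. For one of them, with midpoint $t_j$, we have $\mu_j\{|u_j-t_j|<\delta_j\}\leqslant2\delta_j$. Put
$$
\eta_j'=\min\{1,(u_j-t_j)_+/\delta_j\},\qquad \eta_j''=\eta_j\min\{1,(t_j-u_j)_+/\delta_j\}.
$$
If $\delta_j\to0$ slowly enough, the energies of both functions tend to $0$. Their product is zero, and both vanish where $\eta_j$ does. The sets $\{\eta_j'=1\}$ and $\{\eta_j''=1\}$ each have $\mu_j$-measure at least $c$, and they cover $\{\eta_j=1\}$ up to measure $2\delta_j$. Replacing $\eta_j$ by $\eta_j',\eta_j''$ contradicts the maximality of $d$.
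\end{proof}

\subsection{The scale of a piece}
Fix a piece and put $\beta=\theta/(2N^2)$. Since $\nu_j$ has no atoms, there are $x_j$ and $0<r_j\leqslant2$ such that $\nu_j(B(x_j,r_j))\geqslant\beta$, while every ball of radius $r_j/2$ has measure less than $\beta$. By (a), $\nu_j(B(x_j,2r_j))\leqslant\theta/2$. So the function $\phi_j=\min\{1,(2-\operatorname{dist}(x_j,\cdot)/r_j)_+\}$ satisfies
\begin{equation}\label{split}
\nu_j\{\phi_j=1\}\geqslant\beta,\qquad \nu_j\{\phi_j=0\}\geqslant\theta/2-o(1).
\end{equation}

We may assume that $r_j$ converges. Call the piece \emph{small} if $r_j\to0$ and \emph{large} otherwise. While working with a small piece, we divide distances by $r_j$ and multiply $\rho_j$ by $r_j$, which does not change $h_j$. Write $B_j(R)=B(x_j,R)$. In both cases the functions $\phi_j$ are now uniformly Lipschitz and vanish outside $B_j(2)$. For a large piece, $B_j(2)=M_j$.

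For $R\geqslant2$ let
$$
\zeta_{j,R}=\min\Big\{1,\Big(2-\frac{\log\operatorname{dist}(x_j,\cdot)}{\log R}\Big)_+\Big\}.
$$
It equals $1$ on $B_j(R)$ and $0$ outside $B_j(R^2)$. Summing the volume bound over dyadic annuli gives
\begin{equation}\label{log}
\|\nabla\zeta_{j,R}\|_{L^n}^n\leqslant C(\log R)^{1-n}.
\end{equation}
Since $\nu_j\{\zeta_{j,R}=1\}\geqslant\beta$, Lemma~\ref{irreducible} together with~\eqref{holder} and~\eqref{log} implies
\begin{equation}\label{tight}
\lim_{R\to\infty}\limsup_{j\to\infty}\nu_j(M_j\setminus B_j(R))=0 .
\end{equation}

\subsection{Maps to the limiting spaces}
For a small piece put $Z=\Sp^n\subset\R^{D}$, $D=n+1$, and $m_Z=m$. For a large piece put $Z=X$, smoothly embedded in some $\R^D$, and $m_Z=m_0$. We claim that there are uniformly bounded and uniformly Lipschitz maps $\Phi_j\colon M_j\to\R^D$, Borel sets $G_j\subset\Phi_j^{-1}(Z)$ and positive functions $c_j$ such that:
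\begin{itemize}
\item[(1)] for each $R$, one has $v_j(B_j(R)\setminus G_j)\to0$, and $c_j$ has a positive lower bound on $B_j(R)$ independent of $j$;
\item[(2)] $|\nabla(F\circ\Phi_j)|\leqslant c_j\,|\nabla^ZF|\circ\Phi_j$ almost everywhere on $G_j$, for each $F\in C^\infty(\R^D)$;
\item[(3)] $\Phi_{j*}(c_j^nv_j|_{G_j})\leqslant(m_Z+o(1))v_Z$.
\end{itemize}

For a large piece, take $G_j$ and $\pi_j$ from (b), with errors $\eps_j\to0$. Extend each Euclidean coordinate of $\pi_j$ to $M_j$ with the same Lipschitz constant, by McShane's formula; if $G_j$ is empty, use the zero map. This is $\Phi_j$, and $c_j=1+\eps_j$. We use the same maps for all large pieces.

For a small piece, (c) and a diagonal argument give $R_j\to\infty$ such that $B_j(R_j)$ folds into $\R^n$ with $m$ sheets and error $\eps_j\to0$ at scale $1$. Extend the folding map $\pi_j\colon G_j\to\R^n$ in the same way, and translate it so that $\pi_j(x_j)=0$. Let $\Phi_j$ be its composition with the inverse stereographic projection, and let $c_j=2(1+\eps_j)/(1+|\pi_j|^2)$.

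Properties (1) and (3) follow from the definition of folding. Property (2) holds at every density point of $G_j$ where $F\circ\Phi_j$ is differentiable, because there the norm of the gradient is determined by difference quotients along $G_j$.

Let $\nu$ be the weak limit of $\Phi_{j*}\nu_j$. It is a measure of mass $\theta$ on $\R^D$.

\begin{lemma}\label{atoms}
The measure $\nu$ is supported on $Z$ and has no atoms.
\end{lemma}

\begin{proof}
Let $K$ be either a point of $Z$ or a compact set disjoint from $Z$. We must show that $\nu(K)=0$. A point has zero $n$-capacity. So for every $\delta>0$ there is a smooth function $\chi\colon\R^D\to[0,1]$ that equals $1$ near $K$, is supported within distance $\delta$ of $K$, and satisfies $\|\chi\|_{W^{1,n}(Z)}\leqslant\delta$. Put $\chi_j=\chi\circ\Phi_j$. By (1)--(3), for every $R$,
$$
\limsup_j\|\nabla\chi_j\|_{L^n(B_j(R))}\leqslant C\delta,\qquad \limsup_j\|\chi_j\|_{L^n(B_j(2))}\leqslant C\delta,
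$$
where $C$ does not depend on $R$ or $\delta$.

Suppose that $0<\nu(K)<\theta$, and let $f=\zeta_{j,R}\chi_j$. Take $\delta$ small, $R$ large, and then $j$ large. By weak convergence and~\eqref{tight},
$$
\nu_j\{f=1\}\geqslant\nu(K)/2,\qquad \nu_j\{f=0\}\geqslant(\theta-\nu(K))/2.
$$
By~\eqref{holder} and~\eqref{log}, $\E_j(f)$ is as small as we please. This contradicts Lemma~\ref{irreducible}.

Suppose that $\nu(K)=\theta$. Then $\nu_j\{\chi_j\ne1\}\to0$, so $f=\phi_j\chi_j$ satisfies~\eqref{split} up to $o(1)$. But $\limsup\E_j(f)\leqslant C\delta^2$, which again contradicts Lemma~\ref{irreducible}.
\end{proof}

In particular, there are no large pieces if $X$ is empty.

\subsection{Counting test functions}
We group the mass into \emph{blocks} $(\eta_j,Z,\nu)$. Each small piece is a block, with $Z=\Sp^n$. Next let $\eta_j^X$ be the sum of all large pieces and $\nu^X$ the sum of their limit measures. Each component $X_i$ with $\nu^X(X_i)>0$ gives a block $(\eta^X_j,X_i,\nu^X|_{X_i})$, with $m_Z=m_0$. The masses of the blocks add up to $1$.

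Fix a block of mass $\theta$. Let $l\geqslant1$ be the least integer such that
\begin{equation}\label{choice}
\lambda^{n/2}\theta\leqslant m_ZL_l(Z);
\end{equation}
it exists because $L_l(Z)\to\infty$. By minimality there is $\Lambda>(L_{l-1}(Z)/\theta)^{2/n}$ with $m_Z^{2/n}\Lambda<\lambda$. In view of Lemma~\ref{atoms}, Lemma~\ref{heat} provides an $l$-dimensional space $V\subset C^\infty(Z)$. Extend its elements linearly to smooth functions supported near $Z$ in $\R^D$, using disjoint neighbourhoods for different $X_i$. Define
$$
T_jF=\eta_j\,\zeta_{j,R}\,(F\circ\Phi_j),\qquad F\in V,
$$
where $\zeta_{j,R}\equiv1$ if $Z=X_i$.

Let $\int F^2d\nu=1$. All the estimates below are uniform in such $F$, since $V$ is finite-dimensional. By weak convergence and~\eqref{tight},
\begin{equation}\label{denominator}
\liminf_{R\to\infty}\liminf_{j\to\infty}\int(T_jF)^2d\mu_j\geqslant1 .
\end{equation}

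To estimate the energy, put $\Omega_j=G_j\cap\{\eta_j>0\}\cap\Phi_j^{-1}(Z)$. Since $\mu_j\{0<\eta_j<1\}\to0$, the weak limit of $\Phi_{j*}(\mu_j|_{\Omega_j})$ does not exceed $\nu$. By (2), (3) and Lemma~\ref{heat}, for large $j$,
$$
\int_{\Omega_j}|\nabla(F\circ\Phi_j)|^2\rho_j^{n-2}dv_j\leqslant m_Z^{2/n}\Lambda .
$$
The integrand vanishes on $G_j\setminus\Phi_j^{-1}(Z)$. By H\"older's inequality and the uniform Lipschitz bound, its integral over $B_j(R^2)\setminus G_j$ is at most $Cv_j(B_j(R^2)\setminus G_j)^{2/n}$, which tends to $0$. Finally, $\E_j(\eta_j)\to0$, and $\E_j(\zeta_{j,R})$ is bounded by~\eqref{holder} and~\eqref{log}. The triangle inequality gives
$$
\limsup_{j\to\infty}\E_j(T_jF)^{1/2}\leqslant\big(m_Z^{2/n}\Lambda\big)^{1/2}+C(\log R)^{1/n-1}.
$$
Combine this with~\eqref{denominator}. For large $R$ and then large $j$, the space $T_jV$ has dimension $l$, and the Rayleigh quotient of $h_j$ is less than $\lambda$ on it.

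Test functions from different blocks have zero product, so they are orthogonal both in $L^2(\mu_j)$ and for $\E_j$. Since $\lambda_k(h_j)\geqslant\lambda$, the integers $l$ of all the blocks add up to at most $k$.

Let $k_i$ be the integer of the block on $X_i$, or $0$ if there is no such block, and put $k_0=k-\sum_{i\geqslant1}k_i$. Sum~\eqref{choice} over all blocks and apply Lemma~\ref{super} to the small pieces. We obtain
$$
\lambda^{n/2}\leqslant m\,s_{k_0}+m_0\sum_{i=1}^rL_{k_i}(X_i).
$$
Letting $\lambda$ increase to $\limsup\Lambda_k(M_j,[g_j])$ proves Theorem~\ref{limit}.\qed

\begin{thebibliography}{ADH}

\bibitem[ADH]{ADH} B.~Ammann, M.~Dahl, E.~Humbert, \emph{Smooth Yamabe invariant and surgery}, J. Differential Geom. 94 (2013); arXiv:0804.1418.

\bibitem[BGL]{BGL} D.~Bakry, I.~Gentil, M.~Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.

\bibitem[CE]{CE} B.~Colbois, A.~El Soufi, \emph{Extremal eigenvalues of the Laplacian in a conformal class of metrics: the `conformal spectrum'}, Ann. Global Anal. Geom. 24 (2003).

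\bibitem[EI]{EI} A.~El Soufi, S.~Ilias, \emph{Immersions minimales, premi\`ere valeur propre du laplacien et volume conforme}, Math. Ann. 275 (1986).

\bibitem[FN]{FN} L.~Friedlander, N.~Nadirashvili, \emph{A differential invariant related to the first eigenvalue of the Laplacian}, Internat. Math. Res. Notices (1999), no.~17.

\bibitem[F\"u]{Fu} S.~F\"uhring, \emph{Bordism and projective space bundles}, arXiv:2006.15394.

\bibitem[Gi]{Gi} A.~Girouard, \emph{Fundamental tone, concentration of density, and conformal degeneration on surfaces}, Canad. J. Math. 61 (2009).

\bibitem[GL]{GL} M.~Gromov, H.~B.~Lawson, \emph{The classification of simply connected manifolds of positive scalar curvature}, Ann. of Math. 111 (1980).

\bibitem[Ja]{Ja} P.~Jammes, \emph{Premi\`ere valeur propre du laplacien, volume conforme et chirurgies}, Geom. Dedicata 135 (2008); arXiv:0801.2638.

\bibitem[KM]{KM} M.~Karpukhin, V.~Medvedev, \emph{On the Friedlander--Nadirashvili invariants of surfaces}, Math. Ann. 379 (2021); arXiv:1901.09443.

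\bibitem[Ko]{Ko} N.~Korevaar, \emph{Upper bounds for eigenvalues of conformal metrics}, J. Differential Geom. 37 (1993).

\bibitem[Ku]{Ku} N.~H.~Kuiper, \emph{The quotient space of $\mathbb CP(2)$ by complex conjugation is the $4$-sphere}, Math. Ann. 208 (1974).

\bibitem[Li]{Li} P.-L.~Lions, \emph{The concentration-compactness principle in the calculus of variations. The limit case, I}, Rev. Mat. Iberoamericana 1 (1985).

\bibitem[Ma]{Ma} W.~S.~Massey, \emph{The quotient space of the complex projective plane under conjugation is a $4$-sphere}, Geom. Dedicata 2 (1973).

\bibitem[Mi]{Mi} J.~Milnor, \emph{Lectures on the $h$-Cobordism Theorem}, Princeton University Press, 1965.

\bibitem[Pe]{Pe} R.~Petrides, \emph{Existence and regularity of maximal metrics for the first Laplace eigenvalue on surfaces}, Geom. Funct. Anal. 24 (2014).

\bibitem[St]{St} S.~Stolz, \emph{Simply connected manifolds of positive scalar curvature}, Ann. of Math. 136 (1992).

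\bibitem[Sg]{Sg} R.~E.~Stong, \emph{On fibering of cobordism classes}, Trans. Amer. Math. Soc. 178 (1973).

\bibitem[Th]{Th} R.~Thom, \emph{Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables}, Comment. Math. Helv. 28 (1954).

\bibitem[YY]{YY} P.~C.~Yang, S.-T.~Yau, \emph{Eigenvalues of the Laplacian of compact Riemann surfaces and minimal submanifolds}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 7 (1980).

\end{thebibliography}

\end{document}
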